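\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1in, bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A Short Proof of the Stopping-Time Theorem\\ for Hamiltonian Berge Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of a theorem of Bal, Berkowitz, Devlin, and Schacht: for $r\ge3$, the random $r$-graph process almost surely has a Hamiltonian Berge cycle once its minimum degree is $2$, and a weak one once its minimum degree is $1$. Resampling the arrival time of a single edge shows that the stopped hypergraph has few boosters. P\'osa rotations and one union bound show that it would have many if it were not Hamiltonian.
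\end{abstract}

\section{Introduction}

An \emph{$r$-graph} on $[n]$ is a family of $r$-subsets of $[n]$, called edges. A \emph{Berge path} of length $m-1$ is a sequence $v_1f_1v_2\ldots f_{m-1}v_m$ of distinct vertices $v_i$ and distinct edges $f_i\supseteq\{v_i,v_{i+1}\}$. Only the $v_i$ count as vertices of the path. A further edge containing $v_m$ and $v_1$ closes it into a \emph{Berge cycle}, which is \emph{Hamiltonian} if $m=n$. Allowing edges to repeat gives \emph{weak} Berge paths and cycles. We write \emph{almost surely} for ``with probability $1-o(1)$ as $n\to\infty$.''

For graphs, a classical theorem of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and of Bollob\'as \cite{Bol} says that the random process is almost surely Hamiltonian when its minimum degree reaches $2$. For $r\geq3$, Poole \cite{Poole} found the threshold for weak Hamiltonian Berge cycles and conjectured a stopping-time version. Bal, Berkowitz, Devlin, and Schacht proved this conjecture together with its analogue for ordinary Berge cycles.

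\begin{theorem}[\cite{BBDS}]\label{main}
Fix $r\ge3$ and list the $r$-subsets of $[n]$ in uniformly random order. Let $\cH(t)$ consist of the first $t$ of them, and let $T_k$ be the least $t$ for which $\cH(t)$ has minimum degree at least $k$. Then almost surely
\begin{itemize}
\item[(i)] $\cH(T_1)$ has a weak Hamiltonian Berge cycle, and
\item[(ii)] $\cH(T_2)$ has a Hamiltonian Berge cycle.
\end{itemize}
\end{theorem}

\noindent More recently, Le\'on and Liu \cite{LL} proved a stopping-time theorem for loose cycles by a much longer entropy argument; it implies (i) when $r=3$ and $n$ is even. See \cite{Bib} for other related work.

The proof in \cite{BBDS} is modeled on Krivelevich's treatment of graphs \cite{Kri}. It separates out the vertices of low degree, samples a sparse subhypergraph, and uses seven typical properties to show that this subhypergraph expands. A union bound over all sparse expanders then allows boosters to be added one at a time. The proof below keeps the rotations of P\'osa \cite{Posa}, in the form given for Berge paths in \cite{BBDS}, and replaces the rest by two short arguments about the stopped hypergraph itself. It needs no separate treatment of low-degree vertices, no sparse subhypergraph, no sprinkling, and no Chernoff bound.

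The first argument bounds the number of boosters by resampling one edge. It is related to the coloring argument of Fenner and Frieze \cite{FF}, a double count in which edges are deleted away from a longest path. Here a single edge suffices, and it can be changed without moving the stopping time. The second argument is a union bound over \emph{connected} non-expanding sets. Poole \cite[Section 4.1]{Poole} used such a bound in the weak setting for sets of size $O(n^{1/4})$, and the connectivity of the sets produced by rotations is known for graphs (see \cite{AF}). Counting the connected sets differently lets us handle all sizes, both kinds of cycle, and the connectivity of the hypergraph at once.

Section \ref{sec:berge} proves part (ii), and Section \ref{sec:weak} makes the one change needed for part (i). A routine estimate for the stopping time is checked in the Appendix. Logarithms are to base $\mathrm e$, implicit constants may depend on $r$, and $n$ is large.

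\section{The stopping time for Berge cycles}\label{sec:berge}

In this section, paths and cycles are Berge paths and cycles. Two definitions are needed, both for an arbitrary $r$-graph $G$ on $[n]$.

\begin{definition}\label{def:booster}
Let $\ell(G)=n$ if $G$ is Hamiltonian, and otherwise let $\ell(G)$ be the length of a longest path in $G$. A non-edge $e$ is a \emph{booster} if $\ell(G+e)>\ell(G)$. An edge $e$ is \emph{essential} if $\ell(G-e)<\ell(G)$.
\end{definition}

Every essential edge belongs to any given path or cycle attaining $\ell(G)$. Hence
\begin{equation}\label{essential}
\text{$G$ has at most $n$ essential edges.}
\end{equation}

\begin{definition}
Two vertices are \emph{adjacent} if some edge of $G$ contains both. A set $Z\subseteq[n]$ is \emph{connected} if this relation defines a connected graph on $Z$ (the edges of $G$ involved need not lie inside $Z$). A vertex $x\in Z$ is \emph{trapped} in $Z$ if no edge $e$ has $e\cap Z=\{x\}$. A \emph{trap} is a connected set $Z$ in which at least $\max\{2,|Z|/3\}$ vertices are trapped.
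\end{definition}

\subsection{The lemmas}

There are three lemmas, which say roughly the following.
\begin{itemize}
\item[(a)] A non-Hamiltonian $r$-graph without small traps has many boosters (Lemma \ref{many}).
\item[(b)] The stopped hypergraph has few boosters (Lemma \ref{few}).
\item[(c)] The stopped hypergraph has no small traps (Lemma \ref{traps}).
\end{itemize}

Put $N=\binom nr$ and $D=\binom{n-1}{r-1}$. We generate the random order by giving the $r$-sets independent arrival times, uniform in $[0,1]$. Let $\cG_p$ consist of the $r$-sets that have arrived by time $p$. Fix $k\in\{1,2\}$, let $\tau$ be the first time at which the minimum degree is at least $k$, and write
\[
H=\cG_\tau=\cH(T_k).
\]
With $p_-=0.9(\log n)/D$ and $p_+=2(\log n)/D$, the usual moment calculations (see the Appendix) show that almost surely
\begin{equation}\label{window}
p_-<\tau\le p_+\qquad\text{and}\qquad |H|=o(N).
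\end{equation}

\begin{lemma}\label{many}
Let $G$ be a non-Hamiltonian $r$-graph on $[n]$ with minimum degree at least $2$ and no trap of size at most $n/2$. Then $G$ has at least $N/36-|G|$ boosters.
\end{lemma}

\begin{lemma}\label{few}
For $k\in\{1,2\}$, almost surely $H$ has $o(N)$ boosters.
\end{lemma}

\begin{lemma}\label{traps}
For $k\in\{1,2\}$, almost surely $H$ has no trap of size at most $n/2$.
\end{lemma}

\subsection{Why the lemmas suffice}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Take $k=2$. Almost surely \eqref{window} and the conclusions of Lemmas \ref{few} and \ref{traps} all hold. If $H$ were then not Hamiltonian, Lemma \ref{many} would give it $N/36-o(N)$ boosters, whereas it has only $o(N)$.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{many}]
\textbf{Step 1: rotations.} Let $Q=u_1f_1\ldots f_{m-1}u_m$ be a longest path, and let $e$ be an edge containing $u_m$. If $i<m$ and
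\begin{equation}\label{rotation}
u_1f_1\ldots u_i\;e\;u_mf_{m-1}u_{m-1}\ldots f_{i+1}u_{i+1}
\end{equation}
is a path, we call it a \emph{rotation} of $Q$ along $e$, with \emph{pivot} $u_i\in e$. The case $i=m-1$ is allowed. We need two facts.
\begin{itemize}
\item[(R1)] There is a rotation of $Q$ along every edge containing $u_m$.
\item[(R2)] Some rotation of $Q$ ends at a vertex other than $u_m$.
\end{itemize}
If $e=f_i$ for some $i$, then $u_i$ is a pivot, because $f_i$ is the edge that \eqref{rotation} drops. If $Q$ does not use $e$, then by maximality every vertex of $e$ is on $Q$, and each of the $r-1\geq2$ vertices of $e\setminus\{u_m\}$ is a pivot. This proves (R1). In either case there is a pivot other than $u_{m-1}$ provided $e\ne f_{m-1}$. Such an edge $e$ exists because $u_m$ has degree at least $2$, which proves (R2).

\medskip
\textbf{Step 2: rotations produce a trap.} Fix a longest path $P$, and call a path \emph{derived} if it is obtained from $P$ by zero or more rotations. Let $R$ be the set of last vertices of derived paths. Let $Z$ consist of $R$ and all vertices that are next to a member of $R$ on $P$. Then $|Z|\le3|R|$, and $|R|\ge2$ by (R2).

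We claim that any two consecutive vertices of a derived path are either consecutive on $P$ or both in $Z$. Suppose this holds for a derived path $Q$, and consider its rotation \eqref{rotation}. We have $u_{i+1}\in R$, so both alternatives for the pair $u_i,u_{i+1}$ give $u_i\in Z$. The only new consecutive pair is $u_i,u_m$, and it lies in $Z$. The claim follows by induction, and the argument also shows that \emph{every pivot of a derived path lies in $Z$}.

By (R1), every edge through a vertex $x\in R$ contains such a pivot, different from $x$. So all vertices of $R$ are trapped in $Z$. Moreover, in \eqref{rotation} the pivot is adjacent to both the old end $u_m$ and the new end $u_{i+1}$. Thus $R$ lies in one component of $Z$, and every other vertex of $Z$ is adjacent to a member of $R$. Therefore $Z$ is a trap, which forces $|Z|>n/2$ and $|R|>n/6$.

\medskip
\textbf{Step 3: counting boosters.} For each $x\in R$, reverse a derived path ending at $x$ and apply Step 2 to it. This gives at least $n^2/36$ ordered pairs $(x,y)$ that are the two ends of a longest path. The number of $r$-sets containing such a pair is at least
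\[
\frac{n^2}{36}\cdot\frac{1}{r(r-1)}\binom{n-2}{r-2}\ge\frac N{36}.
\]
It remains to show that any such $r$-set $e\notin G$ is a booster.

Adding $e$ closes a longest path into a cycle $C$, and we are done if $C$ is Hamiltonian. Suppose it is not. Every component of $G$ is a trap and so has more than $n/2$ vertices; hence $G$ is connected. Some edge $f$ therefore contains a vertex $u$ of $C$ and a vertex $w$ not on $C$. Open $C$ into a path by deleting $f$ if $C$ uses it, and otherwise by deleting the edge that follows $u$ on $C$. This path has an end in $f$, and appending $f,w$ there shows that $\ell(G+e)>\ell(G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{few}]
Let $g$ be the edge that arrives at time $\tau$. It contains a vertex $v$ whose degree is less than $k$ at all earlier times. At most $rD=o(N)$ boosters meet $g$, so it is enough to bound the set $B$ of boosters disjoint from $g$.

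Fix an $r$-set $e$ and replace its arrival time by a fresh independent uniform time $t$. Let $H'$ be the stopped hypergraph of the modified process. It has the same distribution as $H$.

Suppose that $e\in B$ and $t<\tau$. Since $v\notin e$, the modified process cannot stop before time $\tau$. At time $\tau$ its hypergraph is $H+e$, which has minimum degree at least $k$. So $H'=H+e$, and since $e$ is a booster of $H$, it is essential in $H'$. As $t$ is independent of the original process,
\[
\EE\big[\tau\,\mathbf 1_{\{e\in B\}}\big]=\PP(e\in B,\ t<\tau)\le\PP(e\text{ is essential in }H')=\PP(e\text{ is essential in }H).
\]
Summing over $e$ and using \eqref{essential} gives
\[
\EE\big[\tau|B|\big]\le n.
\]
By Markov's inequality, almost surely $\tau|B|\le n\sqrt{\log n}$. Also $\tau>p_-$ almost surely and $nD=rN$, so almost surely $|B|=O(N/\sqrt{\log n})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{traps}]
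We first count connected sets in $\cG_{p_+}$. Call a family of $r$-sets \emph{linked} if its intersection graph is connected. There are at most $N(4rD)^{j-1}$ linked families of size $j$. Indeed, a depth-first traversal of such a family is specified by its start ($N$ choices), by which of its $2(j-1)$ moves go forward (at most $4^{j-1}$ choices), and by the destinations of its $j-1$ forward moves (at most $rD$ choices each).

A connected set of size $z\ge2$ is covered by a linked family of $j<z$ edges: take a spanning tree of the set and choose an edge containing each pair joined in the tree. A family of size $j$ covers at most $2^{rj}$ sets. So the expected number of connected $z$-sets in $\cG_{p_+}$ is at most
\begin{equation}\label{connected}
\sum_{j=1}^{z-1}N(4rD)^{j-1}\,p_+^{\,j}\,2^{rj}\le n(K\log n)^z,\qquad\text{where }K=2^{r+3}r.
\end{equation}

Now let $|Z|=z$ and $s_z=\max\{2,\lceil z/3\rceil\}$. If \eqref{window} holds and $Z$ is a trap of $H$, then
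\begin{itemize}
\item in $\cG_{p_+}$, the set $Z$ is connected, and
\item in $\cG_{p_-}$, some $s_z$ vertices are trapped in $Z$.
\end{itemize}
The first event depends only on the $r$-sets meeting $Z$ at least twice, and the second only on those meeting $Z$ exactly once. So the two are independent. The second has probability at most
\[
2^z(1-p_-)^{s_z\binom{n-z}{r-1}}\le 2^zn^{-s_z\rho_z},\qquad\text{where }\rho_z=\frac{0.9}{D}\binom{n-z}{r-1}.
\]
By \eqref{connected}, the probability that $H$ has a trap of size at most $n/2$ is therefore at most
\[
o(1)+\sum_{2\le z\le n/2}(2K\log n)^z\,n^{1-s_z\rho_z}.
\]
For the boundedly many $z<2^{r+3}$ we have $s_z\ge2$ and $\rho_z=0.9-o(1)$, so each of these terms is at most $n^{-0.8+o(1)}$. For the remaining $z$ we use $s_z\ge z/3$ and $\rho_z\ge0.9\cdot2^{1-r}-o(1)\ge2^{-r}$. The $z$th term is then at most
\[
n\Big(2K\,n^{-2^{-r}/3}\log n\Big)^z\le n^{1-z/2^{r+2}},
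\]
and these bounds sum to $O(1/n)$ over $z\ge 2^{r+3}$.
\end{proof}

\begin{remark}
The assumption $r\ge3$ was used only to find a pivot other than $u_{m-1}$ in Step 1. In a graph, an edge $e\ne f_{m-1}$ through $u_m$ cannot contain $u_{m-1}$. So this section also proves the theorem of \cite{AKS,Bol}.
\end{remark}

\section{Weak Berge cycles}\label{sec:weak}

Paths and cycles are now weak, including those in Definition \ref{def:booster}. Traps are defined exactly as before.

\begin{proof}[Proof of Theorem \ref{main} (i)]
Take $k=1$. Lemma \ref{traps} does not mention paths. The proof of Lemma \ref{few} uses them only through \eqref{essential}, which still holds because a weak path or cycle uses at most $n$ edges.

We check that Lemma \ref{many} now holds with minimum degree at least $1$. Let $Q=u_1f_1\ldots u_m$ be a longest path and let $e$ be any edge containing $u_m$. Since edges may repeat, maximality puts every vertex of $e$ on $Q$, and every vertex of $e\setminus\{u_m\}$ is a pivot. This gives (R1). Since $r\ge3$, the edge $f_{m-1}$ supplies a pivot other than $u_{m-1}$, which gives (R2). Steps 2 and 3 use only (R1), (R2), and the absence of small traps and isolated vertices, so they apply as written. (If $C$ uses $f$ several times in Step 3, delete one occurrence.)

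Thus almost surely $H$ has only $o(N)$ boosters, while it would have at least $N/36-o(N)$ if it had no weak Hamiltonian Berge cycle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. First occurrence of Hamilton cycles in random graphs. In \emph{Cycles in Graphs}, North-Holland Math. Stud. 115, pages 173--178, 1985.

\bibitem{AF} M.~Anastos and A.~Frieze. A scaling limit for the length of the longest cycle in a sparse random graph. arXiv:1907.03657.

\bibitem{BBDS} D.~Bal, R.~Berkowitz, P.~Devlin, and M.~Schacht. Hamiltonian Berge cycles in random hypergraphs. arXiv:1809.03596.

\bibitem{Bol} B.~Bollob\'as. The evolution of sparse graphs. In \emph{Graph Theory and Combinatorics}, pages 35--57. Academic Press, 1984.

\bibitem{FF} T.~I. Fenner and A.~M. Frieze. On the existence of Hamiltonian cycles in a class of random graphs. \emph{Discrete Math.}, 45:301--305, 1983.

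\bibitem{Bib} A.~Frieze. Hamilton cycles in random graphs: a bibliography. arXiv:1901.07139.

\bibitem{Kri} M.~Krivelevich. Long paths and Hamiltonicity in random graphs. arXiv:1507.00205.

\bibitem{LL} J.~Le\'on and X.~Liu. Hitting time for loose Hamilton cycles in the random hypergraph process. arXiv:2610.29894.

\bibitem{Poole} D.~Poole. On weak Hamiltonicity of a random hypergraph. arXiv:1410.7446.

\bibitem{Posa} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.}, 14:359--364, 1976.

\end{thebibliography}

\appendix
\section{Proof of the estimates in \eqref{window}}

The expected number of vertices of degree at most $1$ in $\cG_{p_+}$ is
\[
n\big[(1-p_+)^D+Dp_+(1-p_+)^{D-1}\big]=O\Big(\frac{\log n}{n}\Big),
\]
so almost surely $\tau\le p_+$. Since $\EE|\cG_{p_+}|=Np_+=O(n\log n)$, Markov's inequality then gives $|H|\le n\log^2n=o(N)$ almost surely.

Let $X$ count the isolated vertices of $\cG_{p_-}$. A given vertex is isolated with probability $q=(1-p_-)^D=(1+o(1))n^{-0.9}$, so $\EE X\to\infty$. Two given vertices are both isolated with probability
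\[
q^2(1-p_-)^{-\binom{n-2}{r-2}}=(1+o(1))q^2,
\]
because $p_-\binom{n-2}{r-2}=O((\log n)/n)$. Hence $\operatorname{Var}X=o((\EE X)^2)$. By Chebyshev's inequality, almost surely $X>0$, and so $\tau>p_-$. \qed

\end{document}
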